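\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\title{CAT(0) orthoscheme complexes from commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the lattice of subalgebras of every finite-dimensional commutative complex algebra has a CAT(0) orthoscheme complex. These lattices are in general far from modular. We obtain the complex as a scaling limit of the space of subadditive degree functions, whose curvature is controlled by a sum-of-squares identity. Applications include lattices of numerical semigroups and of set families closed under disjoint unions.
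\end{abstract}

\section{Introduction}

The orthoscheme complex, due to Brady and McCammond \cite{BM10}, is a metric on the order complex of a poset. Given a strictly increasing height function $h$, each chain $p_0<\dots<p_k$ spans the Euclidean simplex whose edge $p_ip_j$ has length $\sqrt{|h(p_j)-h(p_i)|}$. The usual height is the rank in a graded poset; for general heights see \cite{Tou16}.

The basic problem is to decide which posets have CAT(0) orthoscheme complexes. Brady and McCammond conjectured this property for modular lattices and for noncrossing partition lattices. The first conjecture was proved by Haettel, Kielak and Schwer \cite{HKS16} in the complemented case, and by Chalopin, Chepoi, Hirai and Osajda \cite{CCHO20} in general. Hirai \cite{Hir21} extended it to modular semilattices, and Tounai \cite{Tou16} treated locally distributive semilattices. The second conjecture has been verified in small rank \cite{BM10,HKS16,Jeo23}. The piecewise $\ell^\infty$ metric is injective for every bounded graded lattice \cite{Hae21}, but the Euclidean theorems in unbounded rank just listed all require modular intervals. We solve the problem for subalgebra lattices of commutative algebras.

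Throughout, $A$ is a commutative associative $\C$-algebra of finite dimension $N$. Algebras and subalgebras need not have units. For subalgebras $B$ and $B'$ we have
\[\dim(B\vee B')+\dim(B\cap B')\ge\dim B+\dim B',\]
and the inequality is often strict. It does not by itself imply nonpositive curvature. For example, it holds for the rank in the dual of the lattice of flats spanned by the vertices of a triangular prism. There the three parallel edges and the three rectangular faces form a closed geodesic of length $6\arccos(1/\sqrt3)<2\pi$ in the link of the diagonal.

Our main tool is a rounded version of the orthoscheme complex. Let $\B$ be the Euclidean building of real filtrations of the vector space $A$, recalled in Section~\ref{sec:2}, and set
\[Y=\bigl\{x\in\B:\ e^{x(fg)}\le e^{x(f)}+e^{x(g)}\text{ for all }f,g\in A\bigr\}.\]
Thus $Y$ consists of the logarithms of the positive subadditive degree functions on $A$. It is usually not convex in $\B$. Sections~\ref{sec:2} to~\ref{sec:4} are devoted to the following theorem.

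\begin{theorem}\label{main-1}
The space $Y$ is CAT(0) in its induced length metric.
\end{theorem}

In Section~\ref{sec:5}, we rescale $Y$ and pass to the limit.

\begin{theorem}\label{main-2}
The orthoscheme complex of the lattice of subalgebras of $A$, with the dimension as height, is CAT(0).
\end{theorem}

The reduced algebras give the duals of the partition lattices. Algebras with nilpotent elements give a much larger class of lattices, most of them infinite. Further finite examples arise as fixed sets.

\begin{corollary}
The following lattices have CAT(0) orthoscheme complexes.
\begin{enumerate}[label=(\alph*)]
\item The subsets $Q\subset P$ such that $(Q+Q)\cap P\subset Q$, with height $|Q|$. Here $P\subset\mathbb{N}^r\setminus\{0\}$ is any finite set such that $P\cup\{0\}$ is closed under decreasing coordinates.
\item The subgroups of a finite group $\Gamma$, ordered by reverse inclusion, with the index as height.
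\end{enumerate}
\end{corollary}
\begin{proof}
A group of automorphisms of $A$ acts isometrically on the complex of Theorem~\ref{main-2}. Its fixed set is convex, and is the subcomplex spanned by the invariant subalgebras.
\begin{enumerate}[label=(\alph*)]
\item Let $A$ be spanned by the monomials with exponents in $P$, all other nonconstant monomials being zero. The subalgebras invariant under $(\C^*)^r$ are spanned by monomials, and correspond to the sets $Q$.
\item Let $A=\C^\Gamma$. The subalgebras invariant under left translations are $0$ and the algebras $\C^{\Gamma/H}$. The simplicial map that sends $0$ to the algebra of constants and fixes the other vertices is a $1$-Lipschitz retraction, so its image is convex.\qedhere
\end{enumerate}
\end{proof}

For $P=\{1,\dots,n\}$, part (a) is the lattice of numerical semigroups containing all integers greater than $n$. For $P=\{0,1\}^r\setminus\{0\}$, it is the lattice of families of nonempty subsets of an $r$-element set that are closed under disjoint unions. Our results do not cover noncrossing partitions, which violate the inequality above, and we do not prove the second conjecture of Brady and McCammond.

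Several ingredients come from earlier work. Curvature bounds for nonconvex subsets were studied by Alexander, Berg and Bishop \cite{ABB93} and by Lytchak \cite{Lyt05}, and Lemma~\ref{projection} is in the spirit of the latter paper. Lamy and Przytycki \cite{LP21} used logarithms of weights to metrize a space of valuations. Linear interpolation of filtrations is a standard device in K-stability; see \cite{BLQ22}. In Section~\ref{sec:3} we use the method of Kempf and Ness \cite{KN79}, applied to a moment map for structure constants as in Lauret's work \cite{Lau03}.

\section{Construction of short geodesics}\label{sec:2}

We begin with the ambient space.

\begin{definition}
A \emph{filtration} is a function $x\colon A\to\R\cup\{-\infty\}$ of the form
\[x\Bigl(\sum c_i\be_i\Bigr)=\max\{x_i:c_i\ne0\},\]
where $\be_1,\dots,\be_N$ is a basis of $A$ and the \emph{weights} $x_i$ are real. We say that the basis \emph{splits} $x$. The subspaces $\{x\le r\}$ form the \emph{flag} of $x$.
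\end{definition}

Whether a basis splits $x$ depends only on the flag. The filtrations split by one basis form an \emph{apartment} $\R^N$. Any two filtrations lie in a common apartment, and the Euclidean metrics of the apartments define a complete CAT(0) metric $d$ on the set $\B$ of filtrations. Indeed, $\B$ is the product of a line and the cone over a spherical building \cite[II.3.14, II.10A.4]{BH99}.

The sorted vector of weights is a $1$-Lipschitz function on $\B$, and $|x(f)-y(f)|\le d(x,y)$ for $f\ne0$. Hence $Y$ is closed, and we have the following property.
\begin{itemize}
\item[(F)] If distinct weights of $x$ differ by more than $2d(x,y)$, then the flag of $y$ contains the flag of $x$.
\end{itemize}
Write $\be_i\be_j=\sum_k m_{ij}^k\be_k$. In the corresponding apartment, $Y$ is given by
\begin{equation}\label{eq:Y}
e^{x_k}\le e^{x_i}+e^{x_j}\qquad\text{whenever }m_{ij}^k\ne0.
\end{equation}
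We denote the length metric of $Y$ by $d_Y$.

\begin{lemma}\label{projection}
\begin{enumerate}[label=(\alph*)]
\item Let $x,y\in Y$ and $\rho=d(x,y)\le1$. Then $d_Y(x,y)\le\rho+\rho^3$, and the point with parameter $s\in[0,1]$ on the segment $[x,y]$ is within $s\rho^2$ of $Y$.
\item Each $z\in\B$ with $d(z,Y)\le\frac18$ has a unique nearest point $\pi(z)\in Y$. For a Lipschitz curve $z$ of such points, $\pi\circ z$ is Lipschitz and its speed satisfies
\[|(\pi\circ z)'|^2\le\bigl(1+8d(z,Y)\bigr)|z'|^2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=y-x$ in a common apartment, and put $c_i(s)=x_i+\log(1-s+se^{\delta_i})$. By \eqref{eq:Y}, the curve $c$ joins $x$ to $y$ in $Y$, whatever the value of $\rho$. If $\rho\le1$, then $|c_i'-\delta_i|\le\delta_i^2$. Therefore
\[|c(s)-x-s\delta|\le s\rho^2,\qquad\int_0^1|c'|^2=\rho^2+\int_0^1|c'-\delta|^2\le\rho^2+\rho^4,\]
which gives (a).

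Let $r=d(z,Y)\le\frac18$, and let $p,q\in Y$ be within $\frac12$ of $z$. By (a) and the CAT(0) inequality on $[p,q]$,
\[r^2-2rs\,d(p,q)^2\le(1-s)d(z,p)^2+s\,d(z,q)^2-s(1-s)d(p,q)^2.\]
Taking $s=\frac12$ shows that minimizing sequences are Cauchy, so $\pi(z)$ exists and is unique. Taking $p=\pi(z)$ and $s\to0$ gives
\[d(z,q)^2\ge r^2+(1-2r)d(p,q)^2.\]
Let $\tilde z$ be a second such point with $d(z,\tilde z)\le\frac14$, and define $\tilde r$ and $\tilde p$ accordingly. Reshetnyak's quadrilateral inequality \cite[Proposition 2.4]{Stu03} states that
\[d(z,\tilde p)^2+d(\tilde z,p)^2\le r^2+\tilde r^2+2d(z,\tilde z)d(p,\tilde p).\]
Thus $(1-r-\tilde r)d(p,\tilde p)\le d(z,\tilde z)$. Since $(1-2r)^{-2}\le1+8r$, we obtain (b).
\end{proof}

\begin{definition}
Two filtrations lie in the same \emph{stratum} if they have the same flag and satisfy the same equations of the form $e^{x_i}+e^{x_j}=e^{x_k}$.
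\end{definition}

Strata are Borel sets, and a compact set meets only countably many of them. Indeed, by (F), the points of a compact set whose distinct weights differ by more than $\varepsilon$ have only finitely many flags.

This allows us to calculate in apartments. Given Lipschitz curves $x,y\colon[0,1]\to\B$, partition $[0,1]$ into countably many Borel sets on which both strata are constant. On each set, fix a basis splitting both flags. The coordinates of $x$, $y$ and $\delta=y-x$ are Lipschitz on this set, so they have derivatives along it almost everywhere. We denote these by primes. The metric speed of a Lipschitz curve exists almost everywhere and integrates to its length \cite[Theorem 2.7.6]{BBI01}. It can be computed along our sets, so it equals the Euclidean norm $|x'|$. The same holds for any Lipschitz curve that lies on $[x(t),y(t)]$ at each time $t$. We write $\rho=d(x,y)=|\delta|$, and note that $|\rho'|\le|\delta'|$.

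A \emph{short geodesic} is a shortest path $[0,1]\to Y$ of constant speed less than $\frac14$.

\begin{lemma}\label{geodesics}
Any $p,q\in Y$ with $d_Y(p,q)<\frac14$ are joined by a unique short geodesic. If $x$ and $y$ are short geodesics with $\rho\le1$, then $\rho''\ge-\rho$ as distributions, and $\max\rho\le2\max(\rho(0),\rho(1))$.
\end{lemma}
\begin{proof}
Let $x,y$ be curves from $p$ to $q$ in $Y$ of constant speeds less than $\frac14$. Let $E$ be the average of their squared speeds, and let $R=\max\rho^2$. Then $\int|\delta'|^2\ge4R$. The curve of midpoints is within $R/2$ of $Y$ and has energy $E-\frac14\int|\delta'|^2$. Projecting it to $Y$, we get
\[d_Y(p,q)^2\le(1+4R)(E-R)\le E-(1-4E)R.\]
Hence a minimizing sequence of curves converges uniformly, and the minimizer is unique.

Now let $x$ be a short geodesic and let $y$ be any Lipschitz curve in $\B$. Put $\sigma=\min(\rho,\rho^2)$ if $y$ lies in $Y$, and $\sigma=\rho$ otherwise. For a test function $\chi\ge0$ on $(0,1)$ and small $\varepsilon>0$, the curve $x+\varepsilon\chi\delta$ is Lipschitz by the convexity of $d$, and it is within $\varepsilon\chi\sigma$ of $Y$. Comparing $x$ with its projection gives
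\[\int|x'|^2\le\int(1+8\varepsilon\chi\sigma)\,|x'+\varepsilon(\chi\delta)'|^2.\]
Since $|x'|<\frac14$, the terms of first order yield
\begin{equation}\label{eq:variation}
\int x'\cdot(\chi\delta)'\ge-\frac14\int\chi\sigma.
\end{equation}

If $y$ is also a short geodesic, we add the same inequality with $x$ and $y$ exchanged. This gives $(\rho^2/2)''\ge|\delta'|^2-\rho^2/2$ as distributions. It follows that $\rho_\varepsilon=\sqrt{\rho^2+\varepsilon}$ satisfies $\rho_\varepsilon''\ge-\rho_\varepsilon$, and hence $\rho''\ge-\rho$. In particular, $\max\rho\le\max(\rho(0),\rho(1))+\frac18\max\rho$.
\end{proof}

\begin{lemma}\label{acceleration}
Let $x$ be a short geodesic, and let $I$ be the set of times at which it lies in a given stratum. For almost every $t\in I$, there are vectors $v$ and $F$ such that
\[x(t+\tau)=x(t)+\tau v+\tfrac12\tau^2F+o(\tau^2)\qquad(t+\tau\in I).\]
Moreover, $|F|\le\frac14$, and $F\cdot(y-x(t))\le\frac14|y-x(t)|^2$ for every $y\in Y$, in every apartment containing $x(t)$ and $y$.
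\end{lemma}
\begin{proof}
For a constant curve $y$, inequality \eqref{eq:variation} says that
\begin{equation}\label{eq:point}
(\rho^2/2)''\ge|x'|^2-\sigma/4.
\end{equation}
Thus $\rho^2$ is semiconvex, and has a Taylor expansion of order two almost everywhere. Fix an apartment containing the stratum. Each coordinate of $x$ on $I$ is an affine combination of the squared distances to two points of this apartment. This gives the expansion.

We may assume that $t$ is a density point of $I$ and that $|v|$ is the speed of $x$. Then there are arbitrarily small $\tau>0$ with $t\pm\tau\in I$. For any $y\in\B$, the second differences of $\rho^2/2$ at these points and \eqref{eq:point} give $|v|^2-F\cdot\delta\ge|v|^2-\sigma/4$. The choices $y=x(t)+F$ and $y\in Y$ give the two remaining claims.
\end{proof}

\section{An inequality for graded algebras}\label{sec:3}

Let $S\subset(0,\infty)$ be finite. Let $G=\bigoplus_{a\in S}G_a$ be a finite-dimensional commutative associative $\C$-algebra with $G_aG_b\subset G_{a+b}$, where $G_c=0$ for $c\notin S$. For a homogeneous basis $\be_i$, we denote the degrees by $d_i$ and the structure constants by $m_{ij}^k$.

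We regard a real function $f$ on $S$ as the operator acting by $f_a$ on $G_a$, and write $f\cdot g=\tr(fg)$ and $|f|^2=f\cdot f$. A pair $(a,b)$ is \emph{admissible} if $a,b,a+b\in S$. For such a pair, put
\[\partial f(a,b)=(a+b)f_{a+b}-af_a-bf_b.\]
The following theorem will play the role of the Gauss equation.

\begin{theorem}\label{gauss}
Let $v,\eta,F,H$ be real functions on $S$ with
\[\partial v=\partial\eta=\partial(F+v^2)=\partial(H+v\eta)=0.\]
Suppose that, for every homogeneous basis and all real numbers $\xi_i$ satisfying $\xi_k\le\xi_i+\xi_j$ whenever $m_{ij}^k\ne0$, we have
\begin{equation}\label{eq:stable}
\sum_i F_{d_i}\,\xi_i/d_i\le0.
\end{equation}
Then $-F\cdot\eta^2\le|H|^2$.
\end{theorem}

On admissible pairs, define
\[\phi(a,b)=\sqrt{\frac{ab}{a+b}}\,(v_b-v_a),\qquad\psi(a,b)=\sqrt{\frac{ab}{a+b}}\,(\eta_b-\eta_a).\]
The hypotheses give
\begin{equation}\label{eq:partial}
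\partial F=\phi^2,\qquad\partial H=\phi\psi,\qquad\partial(\eta^2)=-\psi^2.
\end{equation}

Fix a Hermitian inner product for which the $G_a$ are orthogonal, and an orthonormal homogeneous basis. For a real symmetric function $\omega$ on admissible pairs, put
\[\langle\omega\rangle=\frac12\sum_{i,j,k}\omega(d_i,d_j)|m_{ij}^k|^2,\]
and define a degree-preserving Hermitian operator $M(\omega)$ by
\[M(\omega)_{rs}=d_r\Bigl(\frac12\sum_{i,j}\omega(d_i,d_j)\,m_{ij}^r\overline{m_{ij}^s}-\sum_{i,k}\omega(d_i,d_r)\,\overline{m_{ir}^k}\,m_{is}^k\Bigr).\]
Both depend only on the inner product. For every function $f$ on $S$, we have
\begin{equation}\label{eq:trace}
\tr\bigl(M(\omega)f\bigr)=\langle\omega\,\partial f\rangle.
\end{equation}
We use $\|\cdot\|$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{squares}
We have $\|M(\phi\psi)\|^2\le\tr\bigl(M(\phi^2)M(\psi^2)\bigr)$.
\end{lemma}
\begin{proof}
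Define
\[U_{ijkl}=\sum_r d_r\,m_{ij}^r\overline{m_{kl}^r},\qquad V_{ijkl}=\sum_r d_r\,m_{ir}^k\overline{m_{lr}^j}.\]
Let $T_{abc}$ be the sum of $|\be_i\be_j\be_k|^2$ over the basis vectors of degrees $a,b,c$, respectively. It is symmetric in $a,b,c$, because $G$ is commutative and associative. Multiplying out, we find
\begin{equation}\label{eq:product}
\begin{aligned}
\tr\bigl(M(\omega)M(\omega')\bigr)
={}&\frac14\sum\omega(d_i,d_j)\,\omega'(d_k,d_l)\,|U_{ijkl}|^2\\
&+\sum\omega(d_i,d_k-d_i)\,\omega'(d_l,d_j-d_l)\,|V_{ijkl}|^2\\
&-\frac12\sum_{a,b,c}(a+b)^2\bigl(\omega(a,b)\omega'(a+b,c)+\omega'(a,b)\omega(a+b,c)\bigr)T_{abc},
\end{aligned}
\end{equation}
where the terms with vanishing $U$, $V$ or $T$ are omitted.

Each term involves two admissible pairs. We form $\tr(M(\phi^2)M(\psi^2))-\|M(\phi\psi)\|^2$ and symmetrize in these pairs, using $U_{klij}=\overline{U_{ijkl}}$ and $V_{lkji}=\overline{V_{ijkl}}$. The coefficients then become multiples of $\Omega^2$, where $\Omega$ is the determinant of the two values of $(\phi,\psi)$.

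We compute $\Omega$. Put $P_a=(v_a,\eta_a)$ and $\hat a=(a,av_a,a\eta_a)$, so that $\widehat{a+b}=\hat a+\hat b$ on admissible pairs. Suppose that one of $r,a,a'\in S$ is the sum of the other two. In each of the three cases, the value of $(\phi,\psi)$ on the two summands is
\[\pm\sqrt{ra/a'}\,(P_a-P_r).\]
The two pairs in any term of \eqref{eq:product} come from two such triples $(r,a,a')$ and $(r,b,b')$. As $\hat r=\pm\hat a\pm\hat a'$, we get
\[\Omega^2=\frac{\det(\hat r,\hat a,\hat b)^2}{aa'bb'}=\frac{\det(\hat a,\hat a',\hat b)^2}{aa'bb'}.\]

The tensors $U$ and $V$ vanish unless $\hat d_i+\hat d_j=\hat d_k+\hat d_l$, and from now on we sum only over these quadruples. With $z=a+b+c$, put
\[\kappa_{ijkl}=\frac{\det(\hat d_i,\hat d_j,\hat d_k)^2}{d_id_jd_kd_l},\qquad\mu_{abc}=\frac{\det(\hat a,\hat b,\hat c)^2}{abcz}\,T_{abc}.\]
Then $\kappa$ is invariant under $i\leftrightarrow j$ and under $k\leftrightarrow l$, and $\mu$ is symmetric. We have shown that
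\begin{equation}\label{eq:difference}
8\Bigl(\tr\bigl(M(\phi^2)M(\psi^2)\bigr)-\|M(\phi\psi)\|^2\Bigr)=\sum\kappa|U|^2+4\sum\kappa|V|^2-4\sum(a+b)^2\mu_{abc}.
\end{equation}

We claim that the right side equals
\begin{equation}\label{eq:sos}
\sum\kappa_{ijkl}\,\bigl|U_{ijkl}-V_{ijkl}-V_{jikl}-V_{ijlk}-V_{jilk}\bigr|^2.
\end{equation}
The diagonal terms of \eqref{eq:sos} give the first two sums in \eqref{eq:difference}. The product $V_{ijkl}\overline{V_{jilk}}$ is zero, since its factors require $d_k>d_i$ and $d_i>d_k$. Every other cross term contracts to the inner product of two bracketings of one triple product. For $U\overline V$, the degrees $(d_i,d_j,d_k,d_l)$ are $(b,a+c,a+b,c)$ and the two inner degrees are $z$ and $a$. Since $(a+b)(a+c)=az+bc$, this gives
\[\sum\kappa_{ijkl}\,U_{ijkl}\overline{V_{ijkl}}=\sum\frac{a^2z^2}{az+bc}\,\mu_{abc}.\]
For the other two types, the degrees are $(a,z,a+b,a+c)$ and $(a+c,a+b,z,a)$, respectively, and the inner degrees are $b$ and $c$. Thus
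\[\sum\kappa_{ijkl}\,V_{ijkl}\overline{V_{ijlk}}=\sum\kappa_{ijkl}\,V_{ijkl}\overline{V_{jikl}}=\sum\frac{b^2c^2}{az+bc}\,\mu_{abc}.\]
In total, the cross terms of \eqref{eq:sos} contribute
\[-8\sum\frac{a^2z^2-b^2c^2}{az+bc}\,\mu_{abc}=-8\sum(az-bc)\,\mu_{abc}.\]
The polynomials $2(az-bc)$ and $(a+b)^2$ have the same symmetrization in $a,b,c$. This proves the claim, and \eqref{eq:sos} is nonnegative.
\end{proof}

We now choose the inner product so that $F$ is close to an operator $M(\omega)$.

\begin{proof}[Proof of Theorem~\ref{gauss}]
Let $0<\varepsilon<1$ and $\omega=\phi^2+\varepsilon\psi^2+\varepsilon^3$. The inner products $h$ making the $G_a$ orthogonal form a simply connected symmetric space of nonpositive curvature. On this space, consider
\[\Phi(h)=\langle\omega\rangle_h-\sum_a\frac{F_a}{a}\log\det(h|_{G_a}),\]
where the determinants are taken in fixed bases. A geodesic through $h$ multiplies the squared lengths of the vectors of some orthonormal homogeneous basis by $e^{t\xi_i}$. Along it,
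\[\Phi=\frac12\sum\omega(d_i,d_j)|m_{ij}^k|^2e^{t(\xi_k-\xi_i-\xi_j)}-t\sum_iF_{d_i}\xi_i/d_i+\text{constant}.\]
So $\Phi$ is convex, and its gradient is $(M(\omega)-F)/a$ on $G_a$. By $\omega>0$ and \eqref{eq:stable}, it is bounded below on each geodesic ray. For $c>0$ and a base point $h_0$, the convex function $\Phi+c\operatorname{dist}(h_0,\cdot)$ therefore tends to infinity along every ray from $h_0$. Hence it attains its minimum, and there $\|\nabla\Phi\|\le c$. Taking $c$ small, we obtain an inner product with
\[\|M(\omega)-F\|\le\varepsilon^2.\]

Below, $C$ denotes constants independent of $\varepsilon$. Taking $f_a=a$ in \eqref{eq:trace}, for which $\partial f=2ab$, gives $\langle\omega\rangle\le C$. Thus $|m_{ij}^k|^2\le C/\varepsilon$ whenever $\psi(d_i,d_j)\ne0$. In particular, $\langle\psi^2\rangle$ and $\|M(\psi^2)\|$ are at most $C/\varepsilon$.

Next we show that
\[\tr\bigl(M(1)M(\psi^2)\bigr)\ge-C/\varepsilon^2.\]
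In \eqref{eq:product}, a negative term occurs only if $T_{abc}\ne0$ and $\eta_a,\eta_b,\eta_c$ are not all equal. We may then permute $a,b,c$ so that $\eta_a<\eta_b\le\eta_c$ or $\eta_a>\eta_b\ge\eta_c$. Now both $\psi(a,b)$ and $\psi(a+b,c)$ are nonzero, so $T_{abc}\le C/\varepsilon^2$, as required.

By \eqref{eq:partial}, \eqref{eq:trace} and Lemma~\ref{squares}, it follows that
\begin{align*}
\langle\phi^2\psi^2\rangle=\tr\bigl(FM(\psi^2)\bigr)&\ge\tr\bigl(M(\omega)M(\psi^2)\bigr)-C\varepsilon\\
&\ge\|M(\phi\psi)\|^2+\varepsilon\|M(\psi^2)\|^2-C\varepsilon.
\end{align*}
On the other hand,
\[2\langle\phi^2\psi^2\rangle=2\tr\bigl(M(\phi\psi)H\bigr)\le\|M(\phi\psi)\|^2+|H|^2.\]
Together these give $\langle\phi^2\psi^2\rangle+\varepsilon\|M(\psi^2)\|^2\le|H|^2+C\varepsilon$. Finally,
\begin{align*}
-F\cdot\eta^2&\le-\tr\bigl(M(\omega)\eta^2\bigr)+C\varepsilon^2\\
&=\langle\phi^2\psi^2\rangle-\varepsilon\tr\bigl(M(\psi^2)\eta^2\bigr)+\varepsilon^3\langle\psi^2\rangle+C\varepsilon^2\\
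&\le\langle\phi^2\psi^2\rangle+\varepsilon\|M(\psi^2)\|^2+C\varepsilon\ \le\ |H|^2+C\varepsilon.
\end{align*}
We let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main-1}}\label{sec:4}

We first improve Lemma~\ref{geodesics} at the times when two geodesics share a stratum. In this section, $C$ denotes absolute constants.

\begin{lemma}\label{convexity}
Let $x,y$ be short geodesics with $\rho=d(x,y)\le h\le1$. Let $\beta$ be the measure of the set of times at which they lie in different strata. Then
\[\rho(t)\le(1-t)\rho(0)+t\rho(1)+Ch(h+\beta)\qquad(0\le t\le1).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{geodesics}, the function $\rho+ht^2/2$ is convex. Hence $\int|\rho'|\le4h$, and the distribution $\rho''$ is a measure with nonnegative singular part. Its density is the pointwise second derivative, which is at least $-h$. It suffices to prove that
\begin{equation}\label{eq:improved}
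\rho''\ge-C\rho\,(\rho+|\rho'|)
\end{equation}
at almost every time when $x$ and $y$ lie in the same stratum. The negative part of $\rho''$ then has mass at most $Ch(h+\beta)$.

Fix a stratum, and let $I$ be the set of times at which both curves lie in it. Let $t\in I$ be a density point at which $\rho$ has an expansion of order two and Lemma~\ref{acceleration} holds for both curves. If $\rho(t)=0$, then \eqref{eq:improved} is clear. Otherwise, let $v$ and $F$ be the velocity and acceleration of $x$, and let $\tilde F$ be the acceleration of $y$. Put $\lambda=\rho'/\rho$ and $\nu=\delta'-\lambda\delta$. Differentiating $\rho^2=|\delta|^2$ twice along $I$ gives
\begin{equation}\label{eq:second}
\rho\rho''=|\nu|^2+\delta\cdot(\tilde F-F).
\end{equation}

Let $S=\{e^{x_i(t)}\}$ and
\[G_a=\{x(t)\le\log a\}\,/\,\{x(t)<\log a\}.\]
Since $x(t)\in Y$, the product of $A$ makes $G=\bigoplus G_a$ a graded algebra as in Section~\ref{sec:3}. Define, coordinatewise,
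\[\eta=e^\delta-1,\qquad H=\eta'-\lambda\eta.\]
The flags are equal and constant on $I$, so $v,F,\eta,H$ are functions on $S$.

We check the hypotheses of Theorem~\ref{gauss}. The vectors $e^x$ and $e^y$ satisfy the linear equations of the stratum throughout $I$. So do
\[(e^x)'=e^xv,\qquad(e^x)''=e^x(F+v^2),\qquad e^y-e^x=e^x\eta,\qquad(e^y-e^x)'=e^x(\eta'+v\eta).\]
This gives the four equations involving $\partial$.

For \eqref{eq:stable}, lift a homogeneous basis of $G$ to a basis of $A$ splitting $x(t)$. A nonzero structure constant of the lift has $d_k\le d_i+d_j$, and when equality holds it is a structure constant of $G$. Therefore, for $\xi$ as in Theorem~\ref{gauss} and small $\varepsilon>0$, the weights $\log(d_i+\varepsilon\xi_i)$ define a point of $Y$. Applying Lemma~\ref{acceleration} to this point and letting $\varepsilon\to0$ gives \eqref{eq:stable}.

Taking $\xi_i=\pm d_i\eta_i$ in \eqref{eq:stable}, we get $F\cdot\eta=0$. As $\delta=\eta-\eta^2/2+O(\rho^3)$, Theorem~\ref{gauss} yields
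\[2F\cdot\delta\le-F\cdot\eta^2+C\rho^3\le\min(|H|^2,C\rho^2)+C\rho^3.\]
Since $H=e^\delta\nu+\lambda(\delta e^\delta-e^\delta+1)$, we have $|H|\le e^\rho|\nu|+C\rho|\rho'|$. We use the second term of the minimum when it is at most $|\nu|^2$, and the first term otherwise. In both cases,
\[2F\cdot\delta\le|\nu|^2+C\rho^2(\rho+|\rho'|).\]
By symmetry, the same bound holds for $-2\tilde F\cdot\delta$. Substituting both into \eqref{eq:second} proves \eqref{eq:improved}.
\end{proof}

Let $p,q_0,q_1\in Y$ have pairwise $d_Y$-distances less than $\frac18$. Let $c$ be the short geodesic from $q_0$ to $q_1$, and let $L$ be its length. Let $u(s,\cdot)$ be the short geodesic from $p$ to $c(s)$. By Lemma~\ref{geodesics},
\[d(u(s,t),u(s',t))\le|s-s'|,\]
so $u$ is continuous on $[0,1]^2$.

For $h=1/k$, let $\beta_h(s)$ be the measure of the set of $t$ for which $u(s,t)$ and $u(s+h,t)$ lie in different strata. The preimages of the strata form a countable measurable partition of the square. By the continuity of translations in $L^1$,
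\[\int_0^{1-h}\beta_h(s)\,ds\to0\qquad(h\to0).\]
For $\theta\in[0,h]$, apply Lemma~\ref{convexity} and Lemma~\ref{projection}(a) to consecutive geodesics in the sequence $u(\theta+jh,\cdot)$, $0\le j<k$. Summing, we get
\[d_Y(u(0,t),u(1,t))\le tL+Ch+Ch\sum_{j=0}^{k-2}\beta_h(\theta+jh).\]
We average over $\theta$ and let $h\to0$ to obtain
\begin{equation}\label{eq:busemann}
d_Y(u(0,t),u(1,t))\le t\,d_Y(q_0,q_1).
\end{equation}

Suppose now that the three distances are less than $\frac1{16}$, and let $m=c(\frac12)$. Let $p^t,q_0^t,q_1^t$ be the points with parameter $t$ on the short geodesics from $m$ to $p,q_0,q_1$. By Lemma~\ref{projection}(a), as $t\to0$,
\[d(m,p^t)=t\,d_Y(m,p)+O(t^3),\qquad d(q_0^t,q_1^t)=tL+O(t^3),\qquad d(m,q_i^t)\le tL/2.\]
The CAT(0) inequality in $\B$ then shows that the midpoint $m^t$ of the segment $[q_0^t,q_1^t]$ is within $O(t^2)$ of $m$. By \eqref{eq:busemann}, applied with $m$ as the common starting point,
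\begin{align*}
t^2\bigl(d_Y(p,q_0)^2+d_Y(p,q_1)^2\bigr)&\ge d(p^t,q_0^t)^2+d(p^t,q_1^t)^2\\
&\ge2d(p^t,m^t)^2+\tfrac12d(q_0^t,q_1^t)^2\\
&=t^2\bigl(2d_Y(p,m)^2+\tfrac12L^2\bigr)+O(t^3).
\end{align*}
Therefore
\[d_Y(p,q_0)^2+d_Y(p,q_1)^2\ge2d_Y(p,m)^2+\tfrac12d_Y(q_0,q_1)^2.\]
This is the Bruhat--Tits inequality, which characterizes CAT(0) among geodesic spaces \cite[II.1.9]{BH99}. It shows that closed $d_Y$-balls of radius $\frac1{40}$ are convex and CAT(0).

The length space $Y$ is complete by Lemma~\ref{projection}(a). It is contractible, since replacing each weight $x_i$ by $\log((1-s)e^{x_i}+s)$, for $0\le s\le1$, is a homotopy within $Y$ to a constant map. By the Cartan--Hadamard theorem \cite[II.4.1]{BH99}, $Y$ is CAT(0).\qed

\section{Proof of Theorem~\ref{main-2}}\label{sec:5}

Let $X$ be the set of filtrations whose flags consist of subalgebras. It is contained in $Y$ and is invariant under $x\mapsto\lambda x$ for $\lambda>0$. Each chain of subalgebras determines a closed Euclidean cell of $X$, formed by the filtrations whose flags lie in this chain. Let $d_X$ be the resulting piecewise Euclidean metric.

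The filtrations in $X$ with weights in $[0,1]$ form the orthoscheme complex $K$. A subalgebra $B$ corresponds to the filtration with value $0$ on $B\setminus\{0\}$ and value $1$ outside $B$. Truncating the weights to $[0,1]$ is a $1$-Lipschitz retraction $X\to K$, so $d_X$ restricts to the orthoscheme metric on $K$.

We claim that, for all $p,q\in X$,
\begin{equation}\label{eq:limit}
d_X(p,q)=\lim_{\lambda\to\infty}\lambda^{-1}d_Y(\lambda p,\lambda q).
\end{equation}
As $X\subset Y$, each term on the right is at most $d_X(p,q)$. Let $L$ be the lower limit, and pass to a sequence of $\lambda$ realizing it. Let $\gamma_\lambda\colon[0,1]\to\B$ be the geodesic of $Y$ from $\lambda p$ to $\lambda q$, multiplied by $\lambda^{-1}$. Its Lipschitz constant is at most $L+o(1)$. After passing to a subsequence, the sorted weight vectors of $\gamma_\lambda(t)$ converge uniformly to a vector $w(t)$.

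Choose a basis splitting $\gamma_\lambda(t)$, ordered by weight, and give it the weights $w(t)$. This defines a filtration $x_\lambda(t)$ with
\[d(x_\lambda(t),\gamma_\lambda(t))\to0,\qquad x_\lambda(0)=p,\qquad x_\lambda(1)=q.\]
If $w_i(t)<w_{i+1}(t)$, then for large $\lambda$ the corresponding weights of $\lambda\gamma_\lambda(t)\in Y$ differ by more than $\log2$. By \eqref{eq:Y}, the first $i$ basis vectors then span a subalgebra. Hence, for each fixed $t$, we have $x_\lambda(t)\in X$ for all large $\lambda$.

Let $g(t)$ be the least positive difference between coordinates of $w(t)$, or $1$ if they are all equal. By compactness of $[0,1]$, there is a partition $0=t_0<\dots<t_k=1$ such that
\[2L\,(t_j-t_{j-1})<\max\bigl(g(t_{j-1}),g(t_j)\bigr)\qquad(1\le j\le k).\]
For large $\lambda$, all the points $x_\lambda(t_j)$ lie in $X$. By (F), the flag of one of any two consecutive points contains the flag of the other, so the two points lie in a common cell. Therefore
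\[d_X(p,q)\le\sum_{j=1}^kd\bigl(x_\lambda(t_{j-1}),x_\lambda(t_j)\bigr)\le L+o(1),\]
which proves \eqref{eq:limit}.

The complex $K$ has finitely many isometry types of cells, so it is a complete geodesic space \cite[I.7.19]{BH99}. By \eqref{eq:limit} and Theorem~\ref{main-1}, the distances among any four of its points are limits of the distances among four points of CAT(0) spaces. A complete geodesic space with this property is CAT(0) \cite[II.3.9]{BH99}.\qed

\end{document}
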